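# Total positivity and linear complementarity: a short proof from one sign lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choudhury characterized the matrices that are totally positive of order $k$ by the solution sets of linear complementarity problems. His proof rests on the Samelson–Thrall–Wesler theorem, the Fekete–Schoenberg criterion, and a theorem of Choudhury, Kannan and Khare. We prove the full characterization, including its single-vector form, without assuming any of these results. Both directions follow from one elementary lemma, which we also prove: a matrix with positive principal minors reverses the sign of no nonzero vector.

## 1. Introduction

### The theorem

A real matrix is $TP_k$ if all its minors of order at most $k$ are positive. It is *totally positive* if all its minors are positive. A submatrix is *contiguous* if its rows are consecutive and its columns are consecutive. Inequalities between vectors are coordinatewise, $e_i$ is the $i$th unit vector, and $[r]=\{1,\dots,r\}$.

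Let $B\in\mathbb R^{r\times r}$ and $q\in\mathbb R^r$. A solution of the *linear complementarity problem* $\mathrm{LCP}(B,q)$ is a vector $x$ such that
$$x\ge 0,\qquad y:=Bx+q\ge 0,\qquad x_iy_i=0\quad (i\in[r]).$$

Let $B^{1j}$ be the minor of $B$ obtained by deleting row $1$ and column $j$, with $B^{11}=1$ if $r=1$. Put
$$u^B=(B^{11},0,B^{13},0,\dots)^T,\qquad v^B=(0,B^{12},0,B^{14},\dots)^T,\qquad c^B=u^B-v^B .$$
The entries of $c^B$ are the cofactors of the first row of $B$, so
$$Bc^B=(\det B)\,e_1. \tag{$*$}$$

**Theorem 1** (Choudhury [1, Theorems A and B]). *Let $m,n\ge k\ge1$ and $A\in\mathbb R^{m\times n}$. The following are equivalent.*

1. *$A$ is $TP_k$.*
2. *For every square submatrix $B$ of order $r\le k$ and every $q\in\mathbb R^r$, $\mathrm{LCP}(B,q)$ has exactly one solution.*
3. *For every contiguous square submatrix $B$ of order $r\le k$ and every $q<0$, $\mathrm{LCP}(B,q)$ has exactly one solution.*
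4. *For every entry $a_{ij}$, $\mathrm{LCP}((a_{ij}),q)$ has a solution for some scalar $q<0$. Moreover, for every contiguous square submatrix $B$ of order $2\le r\le k$ and every $q<0$, $\mathrm{LCP}(B,q)$ does not have both a solution with sign pattern $(+,0,+,0,\dots)$ and a solution with sign pattern $(0,+,0,+,\dots)$.*
5. *For every contiguous square submatrix $B$ of order $r\le k$, the vector $u^B$ is the only solution of $\mathrm{LCP}(B,-Bu^B)$.*

The equivalence of (1)–(4) is Theorem A of [1]. The equivalence of (1) and (5) is Theorem B.

### The best previous proof

The only proof I know is the one in [1]. The later analogue for totally negative matrices [2] follows the same route. It quotes three theorems.

- **Samelson–Thrall–Wesler [10], Ingleton [7].** If all principal minors of $B$ are positive, then $\mathrm{LCP}(B,q)$ has exactly one solution for every $q$. This gives (1)⇒(2).
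- **Fekete [4], Schoenberg [9].** If all contiguous minors of order at most $k$ are positive, then the matrix is $TP_k$. The standard proof uses a three-term quadratic identity among minors; see [8, Chapter 2].
- **Choudhury–Kannan–Khare [3].** A matrix is $TP_k$ if and only if no contiguous square submatrix of order at most $k$ reverses the sign of an alternating vector. This is used for (4)⇒(1). Its proof is an induction built on the Fekete–Schoenberg criterion. It excludes singular submatrices by merging columns into an auxiliary totally positive matrix, and then excludes negative determinants by an adjugate computation.

The implication (5)⇒(1) is proved in [1] by a further induction, again using the Fekete–Schoenberg criterion.

### What is new

The contribution is a short proof of Theorem 1 that assumes only elementary facts about determinants. It simplifies the previous proof in three ways.

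**(a) Contiguity follows from sign non-reversal.** Suppose that a minimal submatrix with nonpositive determinant skips a row. Insert that row, and delete either the first or the last row. The inserted row lands in adjacent positions in the two resulting matrices, so one of them reverses the alternating vector $c^B$. Thus the lemma that is needed anyway for uniqueness also replaces the Fekete–Schoenberg criterion. Inserting a skipped row is the classical move. Finishing by sign reversal, with no identity among minors, is the step that I have not found in the literature.

**(b) One counterexample refutes both (4) and (5).** The theorem of [3] and the separate treatment of singular submatrices are not needed. The pair $u^B,v^B$ comes from Choudhury's proof of Theorem B.

**(c) Existence follows from uniqueness by counting.** This idea comes from the cube orientations of Stickney and Watson [11] and the bijectivity of the outmap of a unique sink orientation, due to Szabó and Welzl [12]. We use it directly, with a tie-breaking rule that handles degenerate $q$ without perturbation.

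Section 2 is the entire proof. Section 3 shows that the other two main theorems of [1] follow from the same argument.

## 2. Proof of Theorem 1

Say that a square matrix $M$ *reverses* a vector $z$ if $z_i(Mz)_i\le0$ for all $i$. The following lemma is due to Fiedler and Pták [5] and Gale and Nikaido [6]. We include a standard proof.

**Lemma 2.** *If all principal minors of $M\in\mathbb R^{r\times r}$ are positive, then $M$ reverses no nonzero vector.*

*Proof.* Suppose that $M$ reverses $z$. Then $0$ lies between $z_i$ and $(Mz)_i$ for each $i$. So $(TM+I-T)z=0$ for some $T=\operatorname{diag}(t_1,\dots,t_r)$ with all $t_i\in[0,1]$. Since the determinant is linear in each row,
$$\det(TM+I-T)=\sum_{S\subseteq[r]}\ \prod_{i\in S}t_i\prod_{i\notin S}(1-t_i)\ \det M_S ,$$
where $M_S$ is the principal submatrix on $S$ and $\det M_\emptyset=1$. This is a convex combination of positive numbers. Hence $z=0$. ∎

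### 2.1. Condition (1) implies (2)–(5)

Assume (1). Fix a square submatrix $B$ of order $r\le k$ and a vector $q\in\mathbb R^r$.

Call $(x,y)$ a *complementary pair* if $y=Bx+q$ and $x_iy_i=0$ for all $i$. Say that it has *type* $N\subseteq[r]$ if
$$x_i,y_i\le0\quad(i\in N),\qquad x_i,y_i\ge0\quad(i\notin N).$$
A pair may have more than one type. To prove (2), we must show that exactly one complementary pair has type $\emptyset$.

*Uniqueness.* If complementary pairs $(x,y)$ and $(x',y')$ share a type, then for every $i$,
$$(x_i-x_i')(y_i-y_i')=-x_iy_i'-x_i'y_i\le0 .$$
So $B$ reverses $x-x'$, and the pairs are equal by Lemma 2.

*Existence.* For each $S\subseteq[r]$, the matrix $B_S$ is invertible. So there is a unique complementary pair $(x^S,y^S)$ with $x^S_i=0$ for $i\notin S$ and $y^S_i=0$ for $i\in S$. It has type
$$N(S)=\{i\in S: x^S_i\le0\}\ \cup\ \{i\notin S: y^S_i<0\}.$$

Suppose that $N(S)=N(S')$. By uniqueness, $S$ and $S'$ give the same pair $(x,y)$. An index $i\in S\setminus S'$ would have $x_i=y_i=0$, and would therefore lie in $N(S)$ but not in $N(S')$. Hence $S\subseteq S'$, and by symmetry $S=S'$.

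So $S\mapsto N(S)$ is an injective map from the finite set of subsets of $[r]$ to itself. It is therefore onto, and $N(S)=\emptyset$ for some $S$. This proves (2).

The implications (2)⇒(3)⇒(4) are immediate. Finally, (1) gives $u^B\ge0$, so $u^B$ solves $\mathrm{LCP}(B,-Bu^B)$ with $y=0$. It is the only solution by (2). This proves (5).

### 2.2. A minimal counterexample is contiguous

**Lemma 3.** *If $A$ is not $TP_k$, then it has a contiguous square submatrix $B$ of order at most $k$ such that $\det B\le0$ and all $B^{1j}>0$.*

*Proof.* Define the *span* of a submatrix with rows $i_1<\dots<i_r$ and columns $j_1<\dots<j_r$ to be $(i_r-i_1)+(j_r-j_1)$. Among the square submatrices of $A$ with nonpositive determinant, choose $B$ of least order $r$ and, subject to this, of least span.

Then $r\le k$, and all minors of $A$ of order less than $r$ are positive. In particular, all $B^{1j}>0$, so $c=c^B$ has sign pattern $(+,-,+,\dots)$. Put $\delta=\det B\le0$.

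Suppose that $B$ skips a row of $A$, say $i_t<p<i_{t+1}$. Insert row $p$ of $A$, restricted to the columns of $B$, between rows $t$ and $t+1$ of $B$. By $(*)$, the resulting $(r+1)\times r$ matrix maps $c$ to $\delta e_1+\alpha e_{t+1}$ for some real $\alpha$. Delete its first row to get $B'$, or its last row to get $B''$. Then
$$B'c=\alpha e_t,\qquad B''c=\delta e_1+\alpha e_{t+1}.$$

Since $c_t$ and $c_{t+1}$ have opposite signs, either $\alpha c_t\le0$ or $\alpha c_{t+1}\le0$. Also $\delta c_1\le0$. So $B'$ or $B''$ reverses $c$. But both are $r\times r$ submatrices of $A$ of smaller span than $B$, so all their minors are positive. This contradicts Lemma 2.

Hence the rows of $B$ are consecutive. The submatrix $B^T$ of $A^T$ has the same minimality property, so the columns of $B$ are consecutive too. ∎

### 2.3. If (1) fails, then (4) and (5) fail

Take $B$ from Lemma 3, of order $r$, and put $u=u^B$, $v=v^B$ and $q=-Bu$. Then $u,v\ge0$ and $u_1>0=v_1$. By $(*)$,
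$$Bu+q=0,\qquad Bv+q=-(\det B)\,e_1\ge0 .$$
So $u$ and $v$ are distinct solutions of $\mathrm{LCP}(B,q)$, and (5) fails. This includes the case $r=1$, where $u=1$ and $v=0$.

If $A$ has an entry $a_{ij}\le0$, then $a_{ij}x+q'<0$ for all scalars $x\ge0$ and $q'<0$, so the first part of (4) fails. Otherwise all entries of $A$ are positive, which forces $r\ge2$ and $q=-Bu<0$. The solutions $u$ and $v$ have sign patterns $(+,0,+,\dots)$ and $(0,+,0,\dots)$, so the second part of (4) fails.

We have shown (1)⇒(2)⇒(3)⇒(4)⇒(1) and (1)⇔(5). This proves Theorem 1. ∎

## 3. The other characterizations

Nothing in this section is needed for Theorem 1. Lemma 3 immediately gives the Fekete–Schoenberg criterion. It also gives the result of [3] quoted above, together with Theorem C of [1].

**Corollary 4.** *Each of the following is equivalent to $A$ being $TP_k$.*

- (a) *No square submatrix of order at most $k$ reverses a nonzero vector.*
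- (b) *No contiguous square submatrix of order at most $k$ reverses a vector whose entries are nonzero and alternate in sign.*
- (c) *No contiguous square submatrix $B$ of order at most $k$ with $c^B\ne0$ reverses $c^B$.*

*Proof.* If $A$ is $TP_k$, then Lemma 2 gives (a), which implies (b) and (c). Otherwise the matrix $B$ of Lemma 3 reverses the alternating vector $c^B$, by $(*)$, so all three conditions fail. ∎

For Theorem D of [1] we need some notation. A *completion* of a vector $w$ is a sequence of signs obtained from those of $w$ by replacing each zero with $+$ or $-$. Let $S^+(w)$ be the largest number of sign changes in a completion, except that $S^+(0)$ is the length of the vector. Let $S^-(w)$ be the number of sign changes after the zeros are deleted.

Say that $M$ *diminishes the variation* of $x$ if both of the following hold:

- $S^+(Mx)\le S^-(x)$;
- if equality holds and $Mx\neq0$, then every completion attaining $S^+(Mx)$ begins and ends with the signs of the first and last nonzero entries of $x$, respectively.

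**Corollary 5** ([1, Theorem D]). *For $A\in\mathbb R^{m\times n}$, the following are equivalent.*

- (a) *$A$ is totally positive.*
- (b) *$A$ diminishes the variation of every $x\ne0$.*
- (c) *Every contiguous square submatrix $B$ diminishes the variation of $c^B$.*

The equivalence of (a) and (b) is classical [8, Theorem 3.3], as is the grouping of columns used below.

*Proof.* Assume (a). Let $x\neq0$ and $s=S^-(x)+1$. We may assume that the first nonzero entry of $x$ is positive. Split $x$ into $s$ consecutive nonzero blocks that are alternately $\ge0$ and $\le0$. Let $Y$ be the $m\times s$ matrix whose $l$th column is $\sum_j|x_j|Ae_j$, with $j$ running over the $l$th block. By multilinearity, $Y$ is totally positive. Also $Ax=Yd$, where $d=(1,-1,1,\dots)^T$.

By Lemma 2, no $s\times s$ submatrix of $Y$ reverses $d$. So no completion of $Ax$ has a subsequence $(-,+,-,\dots)$ of length $s$. Every completion therefore has at most $s-1$ sign changes. If it has exactly $s-1$, then it begins with $+$ and ends with the sign of $(-1)^{s-1}$. If $Ax=0$, the absence of such a subsequence gives $S^+(Ax)=m\le s-1$. This proves (b). Applying the same argument to each $B$ proves (c).

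Now suppose that (a) fails. Take $B$ from Lemma 3 with $k=\min(m,n)$, and let $r$ be its order. Let $x\in\mathbb R^n$ equal $c^B$ on the columns of $B$ and $0$ elsewhere. Both $c^B$ and $x$ have $S^-=r-1$ and a positive first nonzero entry.

Let $w$ be either $Bc^B$ or $Ax$. If $w=0$, then $S^+(w)\ge r$. Otherwise, since $w$ contains $(\det B)e_1$ as a subvector, some completion of $w$ has a subsequence $(-,+,-,\dots)$ of length $r$. That completion either has more than $r-1$ sign changes, or has exactly $r-1$ and begins with $-$. Hence both (b) and (c) fail. ∎
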